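# Optimal rate of convergence in a two-dimensional population model of metastatic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Benzekry's structured equation for metastatic growth with angiogenesis. Its solutions were shown to converge exponentially to the Malthusian profile when the birth rate $\beta$ dominates a multiple of the adjoint eigenvector. We drop this hypothesis and ask for the best rate that can be guaranteed from the Malthus parameter $\lambda_0$ and bounds $0\le m\le\beta\le M$. We determine this rate, up to absolute constants, for all values of the three parameters. For $m=0$ it has order $\lambda_0^3/M^2$, and we find its exact value when $M/\lambda_0$ is large. For birth rates that increase as the tumor grows, as in the biological model, we find its exact value for all parameters.

## 1. Introduction

In [5], Benzekry combined the metastatic model of Iwata, Kawasaki and Shigesada [13] with the angiogenic growth law of Hahnfeldt et al. [12]. The result is a linear transport equation for a density $\rho$, with a nonlocal boundary condition. It has a Malthus parameter $\lambda_0$ and direct and adjoint eigenvectors $V$ and $\Psi$. The convergence theorem [5, Prop. 4.3] states that $e^{-\lambda_0t}\rho(t)$ approaches a multiple of $V$ at rate $\mu$, provided that
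$$\beta\ge\mu\Psi. \tag{1.1}$$
If $m\le\beta\le M$, then $\Psi\le M/\lambda_0$, so this guarantees the rate $m\lambda_0/M$. It guarantees nothing when $m=0$. In the biological application, $m/M$ is a negative power of the maximal tumor size, which is about $10^{11}$ cells.

Exponential convergence for renewal equations has a long history. The Laplace transform method of Feller [7] relates the rate to the complex roots of the spectral equation, without locating them; see [9] for a recent general version. Explicit rates have been obtained by entropy methods [11, 15], by Doeblin and Harris arguments [1, 8, 10], and by coupling [2]. They use a lower bound on the birth mechanism, such as (1.1), positivity on prescribed intervals, or a uniform component. In discrete time, Baxendale [3] and Bednorz [4] obtain zero-free regions from an exponential moment and a lower bound on the first atom. To our knowledge, the best rate compatible with given $m$, $M$ and $\lambda_0$ has not been determined.

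We study this extremal problem here. Theorem 3.1 gives the order of the best rate over the whole range of parameters. Theorem 3.2 gives its exact value for $m=0$ and large $M/\lambda_0$. Theorem 3.3 gives its exact value, over the whole range, for monotone birth rates. In units where $\lambda_0=1$, and as $M\to\infty$, the rate $m/M$ is replaced by the following.

| Birth rates | Best guaranteed rate |
|---|---|
| $0\le\beta\le M$ | $\sim c_*/M^2$, with $c_*\approx1.53$ |
| $m\le\beta\le M$, with $m>0$ fixed | $\sim 2\pi^2\big((1-m)^{-2}-1\big)/\ln^3M$ |
| monotone, with $m\ge0$ fixed | $\sim 2\pi^2(1-m)^{-2}/\ln^3M$ |

Testing against well-chosen combinations of exponentials is the usual duality of moment problems [14]. Theorem 3.3 is related in spirit to the work of Bernard and Crauste [6], who reduce a stability question for distributed delays to two discrete delays, one of them zero.

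Section 2 recalls the model. Section 3 studies the spectral equation and contains the new estimates. Section 4 transfers them to the evolution equation by Feller's method. An elementary inequality is proved in the appendix.

## 2. Model

### 2.1 The growth flow

A tumor of size $x$ and angiogenic capacity $\theta$ moves with velocity
$$G(x,\theta)=\big(a_0x\ln(\theta/x),\;c_0x-d_0\theta x^{2/3}\big)$$
in $\Omega=(1,b)^2$, where $a_0,c_0,d_0>0$ and $b=(c_0/d_0)^{3/2}>1$. Let $\Gamma=\partial\Omega$ and $\Gamma^*=\Gamma\setminus\{(b,b)\}$, and let $\Phi_\tau$ be the flow of $G$.

By [5, Prop. 2.1], the map $(\tau,\sigma)\mapsto\Phi_\tau(\sigma)$ is a locally bi-Lipschitz homeomorphism from $(0,\infty)\times\Gamma^*$ onto $\Omega$. Let $J_\Phi$ be its Jacobian. Then $\rho\mapsto\tilde\rho=(\rho\circ\Phi)|J_\Phi|$ is an isometry from $L^1(\Omega)$ onto $L^1((0,\infty)\times\Gamma)$. We also write $\tilde\beta=\beta\circ\Phi$.

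### 2.2 The renewal equation

The density of metastases solves
$$\begin{cases}\partial_t\rho+\operatorname{div}(G\rho)=0&\text{in }\Omega,\\ -G\cdot\nu\,\rho(t,\sigma)=N(\sigma)B(t)+f(t,\sigma)&\text{on }\Gamma,\\ \rho(0)=\rho^0,\end{cases}\qquad B(t)=\int_\Omega\beta\rho(t). \tag{2.1}$$
As in [5], we assume $0\le\beta\in L^\infty(\Omega)$, and that $N\ge0$ is Lipschitz, compactly supported in $\Gamma^*$, with $\int_\Gamma N=1$. We take $\rho^0\in L^1(\Omega)$ and $f\in L^1_{\rm loc}([0,\infty);L^1(\Gamma))$. Applied on bounded time intervals, [5, Thm. 4.1] gives a unique solution. Along characteristics it reads
$$\tilde\rho(t,\tau,\sigma)=\tilde\rho^0(\tau-t,\sigma)\mathbf 1_{\tau>t}+\big(N(\sigma)B(t-\tau)+f(t-\tau,\sigma)\big)\mathbf 1_{\tau<t}. \tag{2.2}$$

Define
$$k(\tau)=\int_\Gamma N(\sigma)\tilde\beta(\tau,\sigma)\,d\sigma,\qquad \hat k(z)=\int_0^\infty k(\tau)e^{-z\tau}d\tau\quad(\operatorname{Re}z>0).$$
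We always assume $\int_0^\infty k>1$. This is the condition under which the spectral equation $\hat k(\lambda_0)=1$ has a solution $\lambda_0>0$. By [5, Prop. 3.3], the eigenvectors are
$$\tilde V=\frac{N(\sigma)e^{-\lambda_0\tau}}{\bar\tau},\qquad \Psi(\Phi_\tau(\sigma))=\int_0^\infty\tilde\beta(\tau+t,\sigma)e^{-\lambda_0t}dt,$$
where $\bar\tau=\int_0^\infty\tau k(\tau)e^{-\lambda_0\tau}d\tau$.

If $m\le\beta\le M$, then $m\le k\le M$. Conversely, every such $k$ arises from a birth rate with the same bounds: take $\tilde\beta(\tau,\sigma)=k(\tau)$.

## 3. Properties of the spectral equation

### 3.1 The gap

Define
$$\gamma(k)=\inf\Big(\{\lambda_0\}\cup\{\lambda_0-\operatorname{Re}z:\ \hat k(z)=1,\ \operatorname{Re}z>0,\ z\ne\lambda_0\}\Big).$$
The function $\hat k$ decreases strictly on the real axis, and $|\hat k(z)|<\hat k(\operatorname{Re}z)$ off it. So all roots other than $\lambda_0$ are non-real and have real part less than $\lambda_0$. By the Riemann–Lebesgue lemma, each half-plane $\operatorname{Re}z\ge\epsilon>0$ contains finitely many roots. Hence $\gamma(k)>0$.

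Replacing $k$ by $\lambda_0^{-1}k(\cdot/\lambda_0)$, **we assume $\lambda_0=1$ throughout this section**. For $0\le m<1<M$, set
$$\gamma_*(m,M)=\inf\{\gamma(k):\ m\le k\le M,\ \hat k(1)=1\}.$$
Let $\gamma_\uparrow(m,M)$ be the same infimum over nondecreasing $k$. In the excluded cases $m=1$ and $M=1$, the kernel is constant and $\gamma(k)=1$.

Up to conjugation, a root other than $1$ will be written
$$z=1-\zeta,\qquad\zeta=\mu+i\omega,\qquad 0<\mu<1,\quad\omega>0.$$
We put $s=1-\mu$ and $p=2\pi/\omega$, and we use the functions
$$Z(t)=\frac{e^{\zeta t}-1}{\zeta},\qquad h(t)=1-\frac{|\zeta|^2}{\omega}\operatorname{Im}Z(t)=e^{\mu t}\Big(\cos\omega t-\frac\mu\omega\sin\omega t\Big).$$
They satisfy
$$h'(t)=-\frac{|\zeta|^2}{\omega}e^{\mu t}\sin\omega t,\qquad h(jp)=e^{\mu jp}\quad(j\in\mathbb N). \tag{3.1}$$
We write $\operatorname{shc}x=\sinh(x)/x$.

### 3.2 The order of the worst gap

**Theorem 3.1.** *For $0\le m<1<M$, let*
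$$L=\frac{M-m}{1-m},\qquad A=\frac1{(1-m)^2}-1,\qquad\ell=\ln(e+mL^2),$$
$$F=\min\Big\{1,\ \frac1{L^2}+\frac1\ell\ln\Big(1+\frac A{\ell^2}\Big)\Big\}.$$

*(i) There are absolute constants $c,C>0$ such that $cF\le\gamma_*(m,M)\le CF$.*

*(ii) For fixed $m\in(0,1)$, we have $\gamma_*(m,M)\sim2\pi^2A/\ln^3M$ as $M\to\infty$.*

**Proof.** In Steps 1–4, $c$ and $C$ denote absolute positive constants that may change from line to line.

• *Step 1: two consequences of the spectral equation.* Let $a=m/(1-m)$, so that $A=a^2+2a$. The formula
$$P(dt)=\frac{k(t)-m}{1-m}\,e^{-t}dt$$
identifies the admissible kernels with the probability measures on $[0,\infty)$ of density at most $Le^{-t}$. The equation $\hat k(1-\zeta)=1$ becomes
$$\int e^{\zeta t}dP=R(\zeta):=1-\frac{a\zeta}{1-\zeta}, \tag{3.2}$$
and a direct computation gives
$$|R(\zeta)|^2=1+\frac{A|\zeta|^2-2a\mu}{|z|^2}. \tag{3.3}$$

Let $\omega_1=\min(1,\omega)$. By (3.2), $\int Z\,dP=-a/z$. Taking imaginary parts,
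$$\int(h-1)\,dP=\frac{a|\zeta|^2}{|z|^2}\ge\frac{a\omega_1^2}2. \tag{3.4}$$

For the lower bounds we may assume $\mu\le1/8$. Since $P([t,\infty))\le\min(1,Le^{-t})$, we have $\int e^{\mu t}dP\le L^\mu/(1-\mu)$. With (3.2) and (3.3), this gives
$$1+\frac{A\omega^2}{1+\omega^2}-3a\mu\le\frac{L^{2\mu}}{(1-\mu)^2}. \tag{3.5}$$

• *Step 2: the peaks of $h$.* Let $\Delta_j=\{t\ge0:|t-jp|\le p/2\}$. By (3.1), $|h'(t)|\ge\omega|\sin\omega t|$ for $t\ge0$. Therefore
$$h(t)\le e^{\mu jp}-(1-\cos\omega t)\le e^{\mu jp}-8(t/p-j)^2\qquad\text{on }\Delta_j. \tag{3.6}$$
For $\eta\ge0$, let $J_j=\int_{\Delta_j}e^{-t}(h-1+\eta)^+dt$. Then $J_0\le p\eta^{3/2}$. For $j\ge1$, using $\mu\le1/8$,
$$J_j\le p\,e^{-jp/2}(e^{\mu jp}-1+\eta)^{3/2}\le Cp\,e^{-jp/4}(\mu+\eta)^{3/2}.$$
Since $p/(1-e^{-p/4})\le4+p$, summation gives, for every $T\ge0$,
$$\sum_{j\ge1,\ jp\ge T}J_j\le C(\mu+\eta)^{3/2}e^{-\max(p,T)/5}. \tag{3.7}$$

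• *Step 3: the lower bound in (i).* By (3.4), the density bound and (3.7),
$$\eta+\frac{a\omega_1^2}2\le L\sum_{j\ge0}J_j\le CL\Big(\frac{\eta^{3/2}}{\omega_1}+\mu^{3/2}e^{-p/5}\Big).$$
Choose $\eta=c\,\omega_1^2/L^2$, with $c$ so small that the first term on the right is at most $\eta/2$. Since $\omega_1^{-2}\le Ce^{p/30}$, we obtain
$$L^{-2}+a\le CL\mu^{3/2}e^{-p/6}. \tag{3.8}$$
In particular, $\mu\ge cL^{-2}$.

It remains to prove that $\mu\ge cY/\ell$, where $Y=\ln(1+A/\ell^2)$. If $\mu\ge a$, this follows from $A\le3a$. So suppose $\mu<a$. Then $\mu\le2m$, hence $L\sqrt\mu\le\sqrt2\,e^{\ell/2}$. By (3.8), $e^{p/6}\le Ce^{\ell/2}$. Thus
$$p\le C\ell,\qquad\omega_1\ge c/\ell. \tag{3.9}$$

Suppose first that $a\le1$. Take $\eta=0$ and $T=3\ell$. On the intervals $\Delta_j$ with $jp<T$, we have $h\le e^{3\mu\ell}$. By (3.7), the other intervals contribute at most $CL\mu^{3/2}e^{-3\ell/5}\le C\mu$ to (3.4). Hence $ca/\ell^2\le e^{C\mu\ell}-1$. As $A\le3a$, this gives $\mu\ge cY/\ell$.

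Suppose now that $a>1$. Then $L^2\le2e^\ell$, so (3.5) and (3.9) give
$$cA/\ell^2\le e^{C\mu\ell}-1+3a\mu.$$
If $3a\mu$ is at most half of the left side, we conclude as before. Otherwise, since $A\ge a^2$, we have $\mu\ge c\sqrt A/\ell^2\ge cY/\ell$.

• *Step 4: the upper bound in (i).* Since $\gamma_*\le1$, we may assume that $F$ is smaller than an absolute constant, to be chosen last. In particular $L$ is large. Put
$$T=\ell/4,\qquad\varepsilon=e^T/L\le\sqrt{2/L}.$$
The uniform probability $P$ on $[T-\varepsilon,T+\varepsilon]$ has density $Le^{-T}/2\le Le^{-t}$, so it is admissible. For this $P$, equation (3.2) holds at every zero of
$$\Xi(\zeta)=\zeta T+\ln\operatorname{shc}(\zeta\varepsilon)-\ln R(\zeta)-2\pi i.$$

Consider the rectangle
$$0\le\mu\le KF,\qquad\frac{\pi}{2T}\le\omega\le\frac{3\pi}T,$$
where $K$ is a large absolute constant and $KF\le1/2$. On it, $|\ln\operatorname{shc}(\zeta\varepsilon)|\le|\zeta\varepsilon|^2\le1$ and $\arg R\in(-\pi,0]$. So $\operatorname{Im}\Xi$ is negative on the bottom side and positive on the top side. On the left side, $|\operatorname{shc}(\zeta\varepsilon)|\le1\le|R|$, so $\operatorname{Re}\Xi\le0$.

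On the right side, put $x=KF\ell$, so that $Y\le x/K$. By (3.3),
$$\operatorname{Re}\Xi\ge\frac x4-\frac{\varepsilon^2(x^2+C)}{\ell^2}-\frac12\ln\big(1+4(x^2+C)(e^Y-1)\big).$$
We estimate the negative terms.

- Since $x\le\ell$, we have $\varepsilon^2x^2/\ell^2\le x/16$.
- Since $\varepsilon^2\le eL^{-2}+m$ and $m/\ell^2\le2Y$, we have $C\varepsilon^2/\ell^2\le Cx/K$.
- For $Q\ge1$, we have $\ln(1+Q(e^Y-1))\le\min(QY,\,Y+\ln Q)$. Use the first bound for bounded $x$ and the second for large $x$. For $K$ large, the last term is then at most $x/16$.

Thus $\operatorname{Re}\Xi>0$ on the right side when $K$ is large. By the Poincaré–Miranda theorem, these sign conditions force a zero of $\Xi$ in the rectangle. Hence $\gamma_*\le KF$.

• *Step 5: proof of (ii).* Constants may now depend on $m$. Repeat Step 4 with $T=\ln L-\ln\ln L$ and $\varepsilon=1/\ln L$, on the rectangle with $0\le\mu\le5\pi^2A/T^3$. There,
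$$\ln\operatorname{shc}(\zeta\varepsilon)=O(T^{-4}),\qquad\arg R=o(1),\qquad\ln|R|=\tfrac12A\omega^2(1+o(1)).$$
The sign conditions still hold. The resulting zero satisfies $\omega T\to2\pi$ and $\mu T\sim A\omega^2/2$. This proves the upper bound.

Conversely, consider any root with $\mu=O(\ln^{-3}M)$. By (3.9), $p=O(\ln M)$, so $\mu p\to0$. By (3.6), $h\le1$ on an interval $[0,(1-o(1))p]$. Moreover $|h(t)|\le2e^{\mu t}$ for all $t\ge0$. Therefore (3.4) and (3.9) give
$$c/\ln^2M\le CLe^{-(1-o(1))p}.$$
It follows that $\omega\ge(2\pi-o(1))/\ln M$. Inserting this in (3.5) gives $\mu\ge(2\pi^2A-o(1))/\ln^3M$. ∎

### 3.3 The exact value without a lower bound on the birth rate

For $0<\mu<1$, define
$$H(\mu,r)=\frac1{2\pi}\int_0^\infty\!\!\int_{-\pi}^{\pi}e^{-t}(e^{\mu t}\cos\psi-r)^+\,d\psi\,dt,\qquad D(\mu)=\min_{0\le r<1}\frac{H(\mu,r)}{1-r}.$$
The minimum is attained because $H(\mu,1)>0$. The function $D$ is continuous and strictly increasing. Let also
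$$I(q)=\int_0^\infty(t+q)^{3/2}e^{-t}dt.$$

**Theorem 3.2.** *There is an absolute constant $M_0$ such that, for $M\ge M_0$, the number $\gamma_*(0,M)$ is the solution $\mu_M$ of $D(\mu)=1/M$. As $M\to\infty$,*
$$\gamma_*(0,M)\sim\frac{c_*}{M^2},\qquad c_*=\frac{9\pi^2}8\max_{q>0}\frac{q^2}{I(q)^2}\approx1.53.$$

**Proof.**

• *Step 1: the function $D$ near zero.* Let $g_\psi(t)=e^{-t}(e^{\mu t}\cos\psi-r)^+\mathbf 1_{t\ge0}$. Put $r=1-\mu q$ and $\psi=\sqrt{2\mu}\,x$. As $\mu\to0$, for $t\ge0$,
$$\frac{g_\psi(t)}\mu\to e^{-t}(t+q-x^2)^+,\qquad\frac{g_\psi(t)}\mu\le e^{-t/2}\Big(t+q-\frac{x^2}2\Big)^+. \tag{3.10}$$
Hence $H\sim\frac{2\sqrt2}{3\pi}\mu^{3/2}I(q)$, locally uniformly in $q$.

The function $qI'-I=(q-1)I'-q^{3/2}$ is strictly increasing and positive for large $q$. It is negative at $q=2$, because $I'(2)\le\frac32\sqrt3$. So $I(q)/q$ has a unique minimum point $q_*$, and $q_*>2$.

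Since $H$ is convex in $r$, the sublevel sets of $H/(1-r)$ are intervals. The minimizers therefore satisfy $(1-r)/\mu\to q_*$, and $D(\mu)\sim\sqrt{\mu/c_*}$. Thus $\mu_M\sim c_*/M^2$. From now on, $r$ is a minimizer for the value of $\mu$ under consideration.

• *Step 2: $\gamma_*\le\mu_M$.* Take $\mu$ slightly larger than $\mu_M$, and let $\chi(t)=\arccos(re^{-\mu t})$. The condition $-\partial_rH=D$ and the identity $H=(1-r)D$ give
$$\frac1\pi\int_0^\infty e^{-t}\chi(t)\,dt=\frac1\pi\int_0^\infty e^{-st}\sin\chi(t)\,dt=D(\mu)>\frac1M.$$
Let $k_\omega$ be the indicator function of $\{t:e^{\mu t}\cos\omega t>r\}$. Averaging over periods as $\omega\to\infty$, we get
$$\hat k_\omega(1)\to D(\mu),\qquad\hat k_\omega(w+i\omega)\to\frac1\pi\int_0^\infty e^{-wt}\sin\chi(t)\,dt,$$
locally uniformly in $\operatorname{Re}w>0$. So $k_\omega/\hat k_\omega(1)$ is admissible for large $\omega$. By Hurwitz's theorem, it has roots whose real parts tend to $s$. Hence $\gamma_*\le\mu$, and we let $\mu$ decrease to $\mu_M$.

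• *Step 3: $\gamma_*\ge\mu_M$.* Suppose that, along a sequence $M\to\infty$, admissible kernels have roots with $\mu<\mu_M$. By (3.8), $p$ is bounded, and we may assume that $p\to p_\infty\ge0$.

Put $\vartheta=1/\cosh(p/4)$ and $\chi_0=\arccos r$. Define $\phi\in(0,\chi_0)$ by $\cos\phi-r=\vartheta(1-r)$. Integrating $e^{-t}(e^{\mu t}\cos(\omega t+\phi)-r)$ against $k$ gives $\cos\phi-r$. Therefore
$$\vartheta(1-r)\le MU,$$
where
$$U=\int_0^\infty e^{-t}\big(e^{\mu t}\cos(\omega t+\phi)-r\big)^+dt=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}p\sum_{j\in\mathbb Z}g_\psi\Big(\frac{\psi-\phi}\omega+jp\Big)d\psi.$$
We shall prove that $U\le\vartheta H$ for large $M$. This gives $1\le MD(\mu)<1$, a contradiction.

⋄ *Case $p_\infty>0$.* Apply dominated convergence, using (3.10). The term $j=0$ is present only for $\psi>\phi$. We find that $U/H$ tends to the left side of (A.1) divided by $I(q)$, with $p=p_\infty$ and $q=q_*$. By Lemma A.1, this limit is strictly smaller than $\lim\vartheta$.

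⋄ *Case $p_\infty=0$.* Now $\vartheta=1-p^2/32+o(p^2)$ and $\chi_0\to0$. Let $g(t)=\frac s\mu(e^{-st}-e^{-t})\mathbf 1_{t\ge0}$, which is a probability density. For $t\ge0$,
$$g_\psi(t)=\begin{cases}(\cos\psi-r)e^{-st}+\dfrac{\mu r}s\,g(t),&|\psi|\le\chi_0,\\[2mm] \dfrac{\mu r}s\,e^{-t_\psi}g(t-t_\psi),&\chi_0<|\psi|<\pi/2,\end{cases}$$
where $e^{-t_\psi}=(\cos\psi/r)^{1/\mu}$. These three terms split $H$ as $H_1+H_2+H_3$ and $U$ as $U_1+U_2+U_3$. By concavity of $\ln\cos$,
$$\frac{H_3}{H_2}=\frac1{\chi_0}\int_{\chi_0}^{\pi/2}\Big(\frac{\cos\psi}r\Big)^{1/\mu}d\psi\le\frac{\mu}{\chi_0\tan\chi_0}\to\frac1{2q_*}<\frac14.$$

The Fourier series of the periodization of $g$ is
$$p\sum_jg\Big(\frac\xi\omega+jp\Big)=\sum_{n\in\mathbb Z}\frac{se^{in\xi}}{(s+in\omega)(1+in\omega)}=1-\frac{2s}{\omega^2}\sum_{n\ge1}\frac{\cos n\xi}{n^2}+O(p^3).$$
This is at most $1+p^2/24+o(p^2)$ for all $\xi$. It equals $1-p^2/12+o(p^2)$ for $|\xi|\le2\chi_0$. Consequently,
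$$\frac{U_2+U_3}{H_2+H_3}\le1-\frac7{120}p^2+o(p^2)<\vartheta.$$

For the first term, give $\psi$ the probability density proportional to $(\cos\psi-r)^+$. Let $u\in[0,1)$ be the fractional part of $(\psi-\phi)/2\pi$, which is within $o(1)$ of $0$ or $1$. Then
$$\frac{U_1}{H_1}=\mathbb E\,\frac{sp\,e^{-spu}}{1-e^{-sp}}=1+sp\,\mathbb E\Big(\frac12-u\Big)+\frac{p^2}{12}+o(p^2).$$
By symmetry, $\mathbb E(\frac12-u)=\phi/2\pi-\mathbb P(0<\psi<\phi)$. Also $\phi/\chi_0\sim p/\sqrt{32}$, and the density of $\psi$ on $[0,\phi]$ is asymptotic to $3/(4\chi_0)$. So
$$\frac{U_1}{H_1}=1-\Big(\frac3{4\sqrt{32}}-\frac1{12}\Big)p^2+o(p^2)<\vartheta,$$
because the bracket exceeds $0.049>1/32$. ∎

### 3.4 The exact value for monotone kernels

For $\xi>0$, let
$$\Lambda(\xi)=\inf\{\operatorname{Re}w:\ e^w=1-w/\xi,\ w\ne0\}.$$
These roots are the numbers $\xi-W_j(\xi e^\xi)$, $j\ne0$, where the $W_j$ are the branches of the Lambert function.

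**Theorem 3.3.** *For all $0\le m<1<M$,*
$$\gamma_\uparrow(m,M)=\min\Big\{1,\ \inf_{m\le u<1}\frac{\Lambda\big((1-u)T_u\big)}{T_u}\Big\},\qquad T_u=\ln\frac{M-u}{1-u}. \tag{3.11}$$
*In other words, the worst gap is already obtained among kernels with a single jump, from some value $u$ to $M$. Moreover, $\gamma_\uparrow\ge c/\ln^3(eM)$ with $c>0$ absolute. For fixed $m\in[0,1)$,*
$$\gamma_\uparrow(m,M)\sim\frac{2\pi^2}{(1-m)^2\ln^3M}\qquad(M\to\infty).$$

**Proof.**

• *Step 1: step kernels.* Let $k_{u,T}=u+(1-u)e^T\mathbf 1_{t\ge T}$. It has Malthus parameter $1$ and supremum $1+(1-u)(e^T-1)$. For $\zeta\ne0$, the number $1-\zeta$ is a root exactly when $Z(T)=-1/(1-u)$. So its gap is $\min\{1,\Lambda(\xi)/T\}$, where $\xi=(1-u)T$.

Increasing $T$ with $\xi$ fixed increases both $u$ and the supremum, and does not increase the gap. Hence the right side of (3.11) is the infimum of the gap over admissible step kernels. It suffices to show that any root $1-\zeta$ of an admissible nondecreasing $k$ has the same real part as a root of an admissible step kernel.

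Let $dk$ be the Stieltjes measure of $(k-m)\mathbf 1_{t\ge0}$. Put $\delta=1-m$ and $P=e^{-t}dk/\delta$. Integration by parts shows that $P$ is a probability measure and that
$$\int Z\,dP=-\frac1\delta,\qquad\int(e^t-1)\,dP\le\frac{M-1}\delta. \tag{3.12}$$

By (3.1), there is a unique $T\in(0,p)$ with $h(T)=1$. It lies in $(p/2,p)$, and $h<1$ on $(0,T)$. The number $Z(T)$ is real and equals $e^{\mu T}\sin(\omega T)/\omega<0$. Put $\delta_*=-1/Z(T)$. Then $1-\zeta$ is a root of $k_{1-\delta_*,T}$.

• *Step 2: this kernel has supremum at most $M$.* Since $\sin\omega T\ne0$, we can choose $\kappa\in\mathbb C$ so that
$$y(t)=e^t-1+\operatorname{Re}(\kappa Z(t))$$
satisfies $y(T)=y'(T)=0$. Necessarily $\operatorname{Re}\kappa=\delta_*(e^T-1)$. If $y\ge0$ on $[0,\infty)$, then integrating against $P$ and using (3.12) gives $\delta_*(e^T-1)\le M-1$, as required. We now prove that $y\ge0$.

The derivative $v=y'$ satisfies $v''-2\mu v'+|\zeta|^2v=|z|^2e^t$. The function $\varphi(t)=1-h(T-t)$ is positive on $(0,T)$ and satisfies
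$$\varphi''+2\mu\varphi'+|\zeta|^2\varphi=|\zeta|^2,\qquad\varphi(0)=\varphi(T)=\varphi'(T)=0,\qquad\varphi'(0)>0.$$
Since $\int_0^Tv=0$, two integrations by parts give
$$\varphi'(0)v(0)=|z|^2\int_0^T\varphi(t)e^t\,dt>0.$$
So $v(0)>0$.

Write $e^{-\mu t}v(t)=e^{st}+|\kappa|\cos(\omega t+\arg\kappa)$. This function is strictly convex on each half-period where the cosine is negative, and positive elsewhere. Thus $\{v\le0\}$ is a union of compact intervals, at most one in each such half-period, and $v<0$ in their interiors.

Since $v(t+p)>e^{\mu p}v(t)$, each of these intervals lies in the translate by $p$ of the preceding one. As $v(0)>0$, only one of them meets $[0,p]$. The conditions $v(T)=0$ and $\int_0^Tv=0$ force $T$ to be its right endpoint. So on $[0,p]$ the function $y$ increases from $0$, decreases to $y(T)=0$, and increases again. Hence $y\ge0$ on $[0,p]$.

Finally,
$$y(t+p)-e^{\mu p}y(t)=(e^p-e^{\mu p})e^t+\text{constant}.$$
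This expression is increasing and equals $y(p)\ge0$ at $t=0$. By induction on the periods, $y\ge0$ on $[0,\infty)$.

• *Step 3: the constraint $u\ge m$.* If $\delta_*\le\delta$, the kernel $k_{1-\delta_*,T}$ is admissible and we are done.

Otherwise, keep $\mu$ fixed and decrease $\omega$. The number $\delta_*$ varies continuously. It tends to $0$ as $\omega\to0$, because $|Z(T)|\ge(e^{\mu\pi/\omega}-1)/|\zeta|$. So $\delta_*=\delta$ for some $\zeta'=\mu+i\omega'$ with $\omega'<\omega$. Let $T'$ be the corresponding time. By (3.12) and Jensen's inequality,
$$e^{\mu T'}=|1-\zeta'/\delta|\le|1-\zeta/\delta|\le\int e^{\mu t}dP\le\Big(\frac{M-m}{1-m}\Big)^\mu.$$
Thus $k_{m,T'}$ is admissible and has the root $1-\zeta'$. This proves (3.11).

• *Step 4: size of the formula.* A nonzero root of $e^w=1-w/\xi$ satisfies $|\operatorname{Im}w|>\pi$, $\operatorname{Re}w>0$, and
$$e^{2\operatorname{Re}w}=1-\frac{2\operatorname{Re}w}\xi+\frac{|w|^2}{\xi^2}.$$
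It follows that $\Lambda(\xi)\ge\ln(\pi/\xi)$, and that $\Lambda$ has a positive lower bound on bounded sets.

As $\xi\to\infty$, there is a root near each $2\pi ij$ with $j\ne0$, and its real part is asymptotic to $2\pi^2j^2/\xi^2$. Any root with real part $O(\xi^{-2})$ stays bounded, so it is one of these. Hence $\Lambda(\xi)\sim2\pi^2/\xi^2$.

For $\xi=(1-u)T_u$, we have
$$\ln M\le T_u\le\ln M+\ln(T_u/\xi).$$
Fix $\xi_0\ge1$. If $\xi\le\xi_0$, then $T_u\le2\ln M+2\ln^+(1/\xi)$, so $\Lambda(\xi)/T_u\ge c(\xi_0)/\ln(eM)$. If $\xi\ge\xi_0$, then $\xi\le(1-m)T_u$ and $T_u\le2\ln M$, and $T_u\sim\ln M$ uniformly as $M\to\infty$.

Taking $\xi_0=1$ gives the uniform lower bound. Taking $\xi_0$ large gives the asymptotic lower bound, and the choice $u=m$ matches it. ∎

## 4. Asymptotic behavior

We return to a general $\lambda_0>0$. As in [5], the amplitude of the profile is
$$E(t)=\int_\Omega\rho^0\Psi+\int_0^te^{-\lambda_0t'}\int_\Gamma f(t',\sigma)\Psi(\sigma)\,d\sigma\,dt'.$$

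**Theorem 4.1 (Asymptotic behavior).** *Assume only the hypotheses of Section 2.*

*(i) For every $0<\mu<\gamma(k)$, there is $C$ such that all solutions of (2.1) satisfy*
$$\boxed{\;\|e^{-\lambda_0t}\rho(t)-E(t)V\|_{L^1}\le Ce^{-\mu t}\Big(\|\rho^0\|_{L^1}+\int_0^te^{-(\lambda_0-\mu)t'}\|f(t')\|_{L^1(\Gamma)}\,dt'\Big).\;} \tag{4.1}$$
*For $\mu>\gamma(k)$, no such $C$ exists.*

*(ii) Let $0\le m<\lambda_0<M$. Consider all birth rates with $m\le\beta\le M$ and Malthus parameter $\lambda_0$, and put*
$$\mu_*=\lambda_0\,\gamma_*(m/\lambda_0,\,M/\lambda_0).$$
*For $0<\mu<\mu_*$, estimate (4.1) holds for all of them, with $C$ depending only on $M$, $m$, $\lambda_0$ and $\mu$. For $\mu>\mu_*$, it fails for at least one of them.*

*(iii) Statement (ii) holds with $\gamma_\uparrow$ in place of $\gamma_*$ for the birth rates whose kernel $k$ is nondecreasing.*

**Remark.** The estimate of [5] is in the norm $L^1_\Psi$, with constant $1$ in front of the initial error. If $\inf\beta>0$, that norm is equivalent to the $L^1$ norm. In that case, by (i), no $\mu$ satisfying (1.1) exceeds $\gamma(k)$.

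**Proof.** Let $M\ge\|\beta\|_\infty$ and $0<\mu<\gamma_0\le\gamma(k)$, and put $s=\lambda_0-\mu>0$. All constants below depend only on $M$, $\lambda_0$, $\gamma_0$ and $\mu$.

• *Step 1: the resolvent kernel.* We claim that $|1-\hat k|\ge c>0$ on the line $\operatorname{Re}z=s$. Otherwise there are kernels $k_n$ with these parameters, and real numbers $\omega_n$, such that $\hat k_n(s+i\omega_n)\to1$. The functions $w\mapsto\hat k_n(w+i\omega_n)$ are bounded by $M/\operatorname{Re}w$. A subsequence therefore converges locally uniformly. The limit equals $1$ at $s$ and tends to $0$ at $+\infty$. Hurwitz's theorem gives roots whose real parts tend to $s\in(\lambda_0-\gamma_0,\lambda_0)$, which is impossible.

Let $\mathcal R$ solve $\mathcal R=k+k*\mathcal R$. The Laplace transform of $\mathcal R-k$ is $\hat k^2/(1-\hat k)$. By Plancherel's theorem, it is integrable on vertical lines that contain no root. Invert it and move the line of integration to $\operatorname{Re}z=s$. The horizontal segments vanish by the Riemann–Lebesgue lemma. The only pole crossed is $\lambda_0$, and its residue is $e^{\lambda_0t}/\bar\tau$. Thus
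$$\mathcal R(t)=e^{\lambda_0t}/\bar\tau+O(e^{st}).$$
Also $\bar\tau\ge1/(2M)$, since $\bar\tau$ is the mean of a probability density bounded by $M$.

• *Step 2: the descendants of one tumor.* For $\tau_0\ge0$ and $\sigma_0\in\Gamma^*$, let
$$q(t)=\tilde\beta(\tau_0+t,\sigma_0),\qquad B_{\tau_0,\sigma_0}=q+\mathcal R*q.$$
Write $\Psi_0=\Psi(\Phi_{\tau_0}(\sigma_0))=\hat q(\lambda_0)$. By Step 1, $B_{\tau_0,\sigma_0}(t)=\Psi_0e^{\lambda_0t}/\bar\tau+O(e^{st})$. Integrating in $(\tau,\sigma)$, we get
$$\big\|N(\sigma)B_{\tau_0,\sigma_0}(t-\tau)\mathbf 1_{\tau<t}-\Psi_0e^{\lambda_0t}\tilde V\big\|_{L^1}\le Ce^{st}. \tag{4.2}$$

Inserting (2.2) in the definition of $B$ gives a Volterra equation with kernel $k$. Its solution is
$$B(t)=\iint\tilde\rho^0(\tau_0,\sigma_0)B_{\tau_0,\sigma_0}(t)\,d\tau_0\,d\sigma_0+\int_0^t\!\!\int_\Gamma f(t',\sigma_0)B_{0,\sigma_0}(t-t')\,d\sigma_0\,dt'.$$
We superpose (4.2) accordingly. The two remaining terms of (2.2) have total norm at most $\|\rho^0\|_{L^1}+\int_0^t\|f\|_{L^1}$. This proves (4.1).

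• *Step 3: optimality.* Take $f=0$ and $\mu>\gamma(k)$.

If $\mu>\lambda_0$, choose $\rho^0\ne0$ with $\int\rho^0\Psi=0$. By (2.2), $\|\rho(t)\|_{L^1}\ge\|\rho^0\|_{L^1}$, which contradicts (4.1).

Otherwise there is a root $z\ne\lambda_0$ with $\operatorname{Re}z>\lambda_0-\mu\ge0$. Then $\tilde\rho=N(\sigma)e^{z(t-\tau)}$ is an integrable complex solution, and
$$\int\rho^0\Psi=\frac{\hat k(z)-\hat k(\lambda_0)}{\lambda_0-z}=0.$$
Its real or imaginary part violates (4.1).

This proves (i). Statements (ii) and (iii) follow from the uniformity of the constants and from the fact that every admissible kernel comes from a birth rate. ∎

**Corollary 4.1 (The biological model).** *Let $\beta=mx^\alpha$ with $m,\alpha>0$, and let $N$ be supported in $\{1\}\times(1,b)$. Then (4.1) holds for every positive*
$$\mu<\lambda_0\,\gamma_\uparrow(m/\lambda_0,\ mb^\alpha/\lambda_0),$$
*and this threshold is at least $c\,\lambda_0/(1+\alpha\ln b)^3$, with $c>0$ absolute.*

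**Remark.** From the same bounds on $\beta$, hypothesis (1.1) gives the rate $\lambda_0b^{-\alpha}$. The corollary also covers the source $f=N\beta(X_p(t))$ produced by the primary tumor $X_p$, which is bounded but not integrable in time.

**Proof.** On the diagonal $x=\theta<b$, we have $G=(0,\,x(c_0-d_0x^{2/3}))$, and the second component is positive. So trajectories starting in the support of $N$ remain in $\{\theta>x\}$, where $x$ increases. Thus $k$ is increasing and $m<\lambda_0<mb^\alpha$. Apply Theorems 4.1 and 3.3. ∎

## 5. Conclusion and perspectives

Hypothesis (1.1) is not needed for exponential convergence, and the Malthus parameter together with an upper bound on $\beta$ already guarantees a rate. The best such rate is approached by rapidly oscillating birth rates when $M/\lambda_0$ is large. Monotonicity, or a fixed positive lower bound, reduces the loss in $M$ from a power to the cube of a logarithm.

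For monotone kernels the extremal problem is completely solved by (3.11). For general kernels we have the exact value only when $m=0$ and $M/\lambda_0\ge M_0$. Elsewhere we have its order and the asymptotic constant of Theorem 3.1(ii). We have not computed $M_0$ or the absolute constants. We expect Theorem 3.2 to hold for every $M>1$ if the minimum defining $D$ is taken over all $r<1$, but we have not proved this. It would also be useful to find the corresponding optimal rates under a time-dependent treatment.

## Appendix A. An inequality for Riemann sums

**Lemma A.1.** *Let $q\ge2$, $p>0$ and $g(t)=(t+q)^{3/2}e^{-t}$. Put $\vartheta=1/\cosh(p/4)$ and $y=\sqrt{1-\vartheta}$. Then*
$$p\Big(\frac{2-3y+y^3}4\,g(0)+\sum_{j\ge1}g(jp)\Big)<\vartheta\int_0^\infty g. \tag{A.1}$$

**Proof.** Put $x=p/2$, and write $g=g(0)e^{-t}+\frac32\sqrt q\,g_2$, where
$$g_2(t)=e^{-t}\int_0^t\sqrt{1+u/q}\,du.$$
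We treat the two terms separately.

• *The exponential term.* We have $(3y-y^3)/2\ge y\sqrt{2-y^2}=\tanh(x/2)$. So for the function $e^{-t}$, the left side of (A.1) is at most
$$x\big(\coth x-\tanh(x/2)\big)=\frac1{\operatorname{shc}x}=\frac\vartheta{\operatorname{shc}(x/2)}<\vartheta.$$
Since $g_2(0)=0$, it remains to show that $S:=p\sum_{j\ge1}g_2(jp)\le\vartheta\int g_2$.

• *The case $x^2\le2$.* Let $e_2(t)=t^+e^{-t}$. Then
$$g_2(t)=e_2(t)+\int_0^\infty e_2(t-u)\,\frac{e^{-u}\,du}{2\sqrt{q(u+q)}}.$$
The measure in this integral has mass $\varrho\le1/(2q)\le1/4$, and $\int g_2=1+\varrho$. Summing geometric series gives
$$p\sum_je_2(jp)=\frac1{\operatorname{shc}^2x}\le\frac1{1+x^2/3}\le1-\frac{x^2}5$$
and
$$\sup_u\ p\sum_je_2(jp-u)=\frac{e^{x\coth x-1}}{\operatorname{shc}x}\le1+\frac{x^2}6.$$
For the last inequality, both sides tend to $1$ as $x\to0$. The logarithmic derivative of the left side is $(1-\operatorname{shc}^{-2}x)/x$. It is at most $2x/(6+x^2)$, because $\operatorname{shc}^{-2}x\ge e^{-x^2/3}\ge(6-x^2)/(6+x^2)$. Therefore
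$$S\le1-\frac{x^2}5+\varrho\Big(1+\frac{x^2}6\Big)\le(1+\varrho)\Big(1-\frac{x^2}8\Big)\le\vartheta\int g_2.$$

• *The case $x^2\ge2$.* Here we use $g_2\le(t+t^2/8)e^{-t}$ and $\int g_2\ge1$. They give
$$S\le\frac{1+\frac14x\coth x}{\operatorname{shc}^2x}\le\frac{\frac54+\frac{x^2}{12}}{\operatorname{shc}^2x}.$$
On the other hand,
$$\operatorname{shc}^2x=\cosh^2\frac x2\,\operatorname{shc}^2\frac x2\ge\frac1\vartheta\Big(1+\frac{x^2}8\Big)\Big(1+\frac{x^2}{12}\Big)\ge\frac1\vartheta\Big(\frac54+\frac{x^2}{12}\Big).$$
So $S\le\vartheta\le\vartheta\int g_2$. ∎
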